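\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Fold Artifacts in Bistatic SAR Imaging:\\ A Sharp Criterion for Their Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
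We study bistatic synthetic aperture radar with the transmitter and receiver on one horizontal line. For constant unequal speeds in opposite directions, Ambartsoumian, Felea, Krishnan, Nolan and Quinto showed that, once part of the data is muted, the normal operator lies in $I^{3,0}(\Delta,C_1)+I^{3,0}(\Delta,C_2)+I^{3,0}(C_1,C_2)$. Here $C_1$ is the left-right reflection and $C_2$ is a two-sided fold. We describe the normal operator without this mute. We then find, for every open set of measurements, exactly which singularities the data determine up to the reflection. At these singularities a filter of order zero removes the fold artifact completely, and at all others no method can succeed. Finally, we allow arbitrary variable speeds. If the midpoint of the platforms never stops and their distance is greatest at both ends of the flight, then the recoverable singularities are exactly those in the interior of the visible set, and they are recovered with no loss of derivatives.
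\end{abstract}

\section{Introduction}

In bistatic synthetic aperture radar (SAR), one moving antenna illuminates the ground and another records the echoes. After linearization, the data are the image of the ground reflectivity $V$ under a Fourier integral operator (FIO) $\Gc$. The usual reconstruction is the backprojection $\Gc^*\Gc V$. It may contain singularities that $V$ does not have, called artifacts.

Suppose that the transmitter is at $(\alpha s,0,h)$ and the receiver at $(s,0,h)$ at time $s>0$, with $\alpha<0$ and $\alpha\ne-1$. The main theorem of Ambartsoumian, Felea, Krishnan, Nolan and Quinto \cite[Theorem 2.6]{AFKNQ2} gives
\begin{equation}\label{old}
\Gc^*\Gc\in I^{3,0}(\Delta,C_1)+I^{3,0}(\Delta,C_2)+I^{3,0}(C_1,C_2).
\end{equation}
The diagonal $\Delta$ carries the true image, $C_1$ is the reflection in the flight track, and $C_2$ is a two-sided fold. The order is the same on all three. The theorem requires a mute that discards the data near the points where the two degeneracies of $\Gc$ meet. It also leaves open whether the artifact $C_2$ is a defect of backprojection or an ambiguity in the data.

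We first remove the mute (Theorem \ref{thm:normal}). Our main results then settle the second question. For an arbitrary open set of measurements we give a necessary and sufficient condition for a singularity to be recoverable (Theorem \ref{thm:criterion}). Where the condition holds, we construct a filter that reduces the right side of \eqref{old} to the single term $I^{3,0}(\Delta,C_1)$ (Theorem \ref{thm:filter}). With the data of \cite{AFKNQ2}, one explicit part of $C_2$ is removable and the rest is not (Corollary \ref{cor}). Lastly we drop the assumption of constant speeds (Theorem \ref{thm:variable}). There the platforms may pass each other, stop and turn back, and no assumption is made on the singularities of the right projection of the canonical relation.

The normal operator was analyzed for monostatic SAR in \cite{NC,Felea}, for common offset in \cite{KQ}, and for common midpoint in \cite{AFKNQ1}. Normal operators of two-sided folds are treated in \cite{Nolan,Felea,FGP}, and methods that displace artifacts in \cite{Felea2,MN}. The closest work on recoverability is that of Stefanov and Uhlmann \cite{SU} on monostatic SAR along a curve. We take two ideas from it: following a chain of mirror points until it leaves the support of the scene, and regarding the data as boundary values of a wave. Related cancellation arguments appear in \cite{Caday,Homan,Zhang}. The hyperbolic operator that we use is Fomel's offset continuation operator \cite{Fomel}, and weighted energy estimates for mixed problems are classical \cite[\S24.1]{Hor}. The use of $x_2^2$ as a variable goes back to the fold/blowdown model in \cite{Felea}.

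Section \ref{sec:main} contains the statements, and Section \ref{sec:prelim} the results that we quote. Section \ref{sec:T} studies the forward operator for general motions. Constant speeds are treated in Section \ref{sec:const} and variable speeds in Section \ref{sec:var}. Appendix \ref{app} proves a division lemma.

For flight planning, the conclusion is that motion in opposite directions at different speeds creates no fold artifact that cannot be filtered out, provided that the data cover the approach of the platforms as fully as their separation.

\section{Statements of the main results}\label{sec:main}

\subsection{The linearized scattering model}

Let the transmitter and receiver be at $(p(s),0,h)$ and $(q(s),0,h)$, where $h>0$, the functions $p,q$ are smooth, and
\begin{equation}\label{mid}
p'(s)+q'(s)\ne0\quad\text{for all }s.
\end{equation}
Put $c=(p+q)/2$ and $d=(q-p)/2$. The data space is $Y=\{(s,t):t>2|d(s)|\}$, and on it we write $b=(t^2/4-d^2)^{1/2}$. Let $Z=\{X=(x_1,z):z>0\}$ and $Z_h=\{z\ge h\}$, and define
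\[
\kappa:\R^2\to Z_h,\qquad \kappa(x_1,x_2)=\Big(x_1,\sqrt{x_2^2+h^2}\Big).
\]
The distances from a ground point $x$ to the antennas depend only on $X=\kappa(x)$:
\[
A=\sqrt{(x_1-p)^2+z^2},\qquad B=\sqrt{(x_1-q)^2+z^2},\qquad R=A+B.
\]
As in \cite{AFKNQ2}, the forward operator is
\begin{equation}\label{G}
\Gc V(s,t)=\int e^{-i\omega(t-R)}a(s,t,x,\omega)V(x)\D x\D\omega,\qquad V\in\Ec'(\R^2),\quad a\in S^2.
\end{equation}
The physical amplitude is $\omega^2/(16\pi^2AB)$ times the spectrum of a broadband pulse. Except in Theorems \ref{thm:normal} and \ref{thm:zero}, where $a$ is arbitrary, we retain two of its properties. We assume that $a$ is the pullback under $\kappa$ of a symbol $a(s,t,X,\omega)$ on $Y\times Z\times\R$, and that this symbol is elliptic of order $2$. Then
\begin{equation}\label{T}
\Gc=\Tc\kappa_*,\qquad \Tc W(s,t)=\int e^{-i\omega(t-R)}a(s,t,X,\omega)W(X)\D X\D\omega .
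\end{equation}
The pushforward $\kappa_*$ annihilates scenes that are odd in $x_2$, so the left-right ambiguity cannot be resolved. The proper unknown is $W=\kappa_*V$. Off the track $x_2=0$ it is, up to a smooth nonzero factor, the even part of $V$ in new coordinates.

The operator $\Tc$ is an FIO of order $3/2$ with canonical relation
\[
\Cc=\{(s,t,\omega\partial_sR,-\omega;\ X,-\omega\partial_XR):\ t=R(s,X),\ \omega\ne0\}
\]
and projections $\pi_L$, $\pi_R$. If $(\lambda,\rho)\in\Cc$, we call $\lambda$ a \emph{sighting} of $\rho\in T^*Z\setminus0$ and say that $\rho$ is \emph{seen} at time $s$. The sighting is \emph{regular} if $\pi_L$ is a local diffeomorphism at $(\lambda,\rho)$, and it is a \emph{fold sighting} otherwise. It lies \emph{in} a set $O\subset Y$ if $(s,t)\in O$. A \emph{mirror} of $\rho$ at $\lambda$ is a covector $\rho'\neq\rho$ with $(\lambda,\rho')\in\Cc$; there is at most one (Lemma \ref{lem:geom}). The conormals to the line $z=h$ are the \emph{nadir} covectors.

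\begin{definition}
Let $O\subset Y$ be open. A covector $\rho$ over $Z_h$ is \emph{recoverable from $O$} if $\rho\notin WF(\kappa_*V)$ for every $V\in\Ec'(\R^2)$ with $\Gc V\in C^\infty(O)$.
\end{definition}

Throughout, pseudodifferential operators and FIOs associated with canonical graphs (\emph{graph FIOs}) have compactly supported kernels. We write $F\equiv F'$ if $F-F'$ has a smooth kernel, and $\|\cdot\|_r$ for the $H^r$ norm.

\subsection{Constant speeds in opposite directions}

In this subsection $p=\alpha s$ and $q=s$ for $s\in\R$, with $\alpha<0$ and $\alpha\ne-1$. Let $\Delta_Z$ be the diagonal of $T^*Z\setminus0$. Let $\widetilde C$ consist of all mirror pairs $(\rho,\rho')$ and all pairs $(\rho,\rho)$ for which $\rho$ has a fold sighting. The relation $C_2$ in \eqref{old} is the lift of $\widetilde C$ by $\kappa\times\kappa$, with the points over $x_2=y_2=0$ deleted. Those are the points that the mute $g$ of \cite{AFKNQ2} removes.

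\begin{theorem}\label{thm:normal}
Let $a\in S^2$ be any amplitude supported over a compact subset of $\{(s,t):b>h\}$. The relation $\widetilde C$ is a two-sided fold meeting $\Delta_Z$ cleanly in codimension one, and the kernel of $\Gc^*\Gc$ is
\[
\sum_{i,j\in\{0,1\}}x_2^i\,y_2^j\,N_{ij}\big(\kappa(x),\kappa(y)\big),\qquad N_{ij}\in I^{3,0}(\Delta_Z,\widetilde C).
\]
If $a$ is even in $x_2$, only $N_{00}$ occurs.
\end{theorem}

The support condition is that of the basic cutoff $f$ in \cite{AFKNQ2}. Imposing the mute $g$ as well gives back \eqref{old}; see Remark \ref{rem:old}.

Suppose that $\rho$ has a regular sighting. By Lemma \ref{lem:dyn}, it has one or two sightings in all. Let $\lambda(\rho)$ be the one with the smaller $|s|$, which we call the \emph{first} sighting, and let $\chi\rho$ be the mirror of $\rho$ at $\lambda(\rho)$, if there is one. The partially defined map $\chi$ is injective, and only finitely many of $\rho,\chi\rho,\chi^2\rho,\dots$ lie over $Z_h$.

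\begin{theorem}\label{thm:criterion}
Let $O\subset Y$ be any open set. A covector $\rho$ over $Z_h$ is recoverable from $O$ if and only if it has a regular sighting and one of the following holds.
\begin{itemize}
\item[\rm(P)] $\lambda(\chi^j\rho)$ lies in $O$ for every $j\ge0$ for which $\chi^j\rho$ is defined and lies over $Z_h$.
\item[\rm(F)] For every $j\ge1$, $\chi^{-j}\rho$ is defined and $\lambda(\chi^{-j}\rho)$ lies in $O$.
\end{itemize}
If $O$ is bounded, {\rm(F)} never holds.
\end{theorem}

\begin{theorem}\label{thm:filter}
Let $\Gamma$ be a closed conic set, over a compact subset of $Z_h$, of covectors that have a regular sighting and satisfy {\rm(P)}. Let $Q\in\Psi^{3/2}(Z)$ have $WF(Q)$ in a sufficiently small conic neighborhood of $\Gamma$. Then there is a finite sum $\Lc:\mathcal D'(O)\to\Ec'(Z)$ of graph FIOs of order zero such that
\[
\Lc\Gc\equiv Q\kappa_* .
\]
If $\Gamma$ contains no nadir covector, then
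\begin{equation}\label{new}
\Gc^*(\Lc^*\Lc)\Gc\equiv\kappa^*Q^*Q\kappa_*\in I^{3,0}(\Delta,C_1).
\end{equation}
For scenes in a fixed bounded region, covectors satisfying {\rm(F)} may also be allowed in $\Gamma$.
\end{theorem}

We may take $Q$ elliptic on $\Gamma$. The filter $\Lc^*\Lc$ then keeps the true image at its full order $3$ and removes $C_2$ to all orders.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $O=\{|s|<s_0\}$, with $0<s_0\le\infty$. A covector over $Z_h$ is recoverable if and only if it has a regular sighting in $O$.
\item Let $O=\{s>0\}$, as in \cite{AFKNQ2}, and let $\rho,\rho'$ over $Z_h$ be mirrors at a time $s>0$. If the value of $A/B$ at $\rho$ at that time lies strictly between $1$ and $|\alpha|$, then both covectors are recoverable. Otherwise neither is. Both cases occur.
\end{enumerate}
\end{corollary}

\subsection{Variable speeds}

\begin{theorem}\label{thm:variable}
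Let $I$ be a bounded open interval, and let $p,q\in C^\infty(\bar I)$ satisfy \eqref{mid}. Assume that $|p-q|$ attains its maximum over $\bar I$ at both endpoints. Let $O=\{(s,t)\in Y:s\in I\}$, and let $\mathcal V$ be the interior of the set of covectors seen at some $s\in I$.
\begin{enumerate}
\item A covector over $Z_h$ is recoverable from $O$ if and only if it belongs to $\mathcal V$.
\item Let $K\subset Z_h$ be compact, and let $Q\in\Psi^{3/2}(Z)$ have $WF(Q)\subset\mathcal V$. There is $\varphi\in C_c^\infty(O)$ such that for all $r,M\in\R$,
\begin{equation}\label{stab}
\|QW\|_r\le C_{r,M}\big(\|\varphi\Tc W\|_r+\|W\|_{-M}\big),\qquad W\in\Ec'(K).
\end{equation}
The left side is finite whenever the right side is.
\end{enumerate}
\end{theorem}

Since $Q$ and $\Tc$ have the same order, \eqref{stab} loses no derivatives.

\begin{remark}
Neither hypothesis on the motion can be omitted. For $\alpha=-1$ and the physical amplitude, scenes odd in $x_1$ produce no data. For a long interval $(0,s_0)$, part 1 fails by Corollary \ref{cor}. When the speeds vary and the endpoint condition fails, the theorem applies to every subinterval that satisfies it, but we do not obtain a complete criterion.
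\end{remark}

\section{Preliminaries: Folds and $I^{p,l}$ classes}\label{sec:prelim}

A canonical relation is a \emph{two-sided fold} if the only singularities of its two projections are Whitney folds \cite{MT}. For the classes $I^{p,l}$ attached to two cleanly intersecting Lagrangians we refer to \cite{MU,GU}. They are invariant under diffeomorphisms and under multiplication by smooth functions, and $I^{p,0}(\Lambda_0,\Lambda_1)$ contains $I^p(\Lambda_0)+I^p(\Lambda_1)$. We quote two composition theorems.

\begin{theorem}[\cite{Nolan,Felea}]\label{thm:FN}
Let $F$ be an FIO of order $m$, microsupported near a fold point of a two-sided fold $C$. Near that point $C^t\circ C=\Delta\cup C'$, where $C'$ is a two-sided fold meeting $\Delta$ cleanly in codimension one, and $F^*F\in I^{2m,0}(\Delta,C')$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{AFKNQ2}, with $\alpha=0$}]\label{thm:zero}
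Let $p=0$ and $q=s$, and let $a\in S^2$ be supported over a compact subset of $\{s>0,\ b>h\}$. Then $\Gc^*\Gc\in I^{3,0}(\Delta,C_1)$, where $C_1$ is the graph of $(x,\xi)\mapsto(x_1,-x_2,\xi_1,-\xi_2)$.
\end{theorem}

By polarization, both theorems hold for products $F_1^*F_2$ of two operators of the stated kind.

We use the calculus of graph FIOs freely \cite[\S25.3]{Hor}. Such an operator of order $m$ maps $H^r$ to $H^{r-m}$, composes with any FIO, and has a microlocal inverse where it is elliptic. These facts hold uniformly in compact smooth families.

Finally, by \cite{Whitney,Seeley}, every smooth function of $v\in\R$ can be written as
\begin{equation}\label{whitney}
f(v)=f_0(v^2)+vf_1(v^2),
\end{equation}
where $f_0,f_1\in C^\infty(\R)$ depend linearly and continuously on $f$. The decomposition therefore preserves smoothness and symbol estimates in any additional variables.

\section{Analysis of the operator $\Tc$ for general motions}\label{sec:T}

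For $(s,t)\in Y$, the half ellipse $\{X\in Z:R(s,X)=t\}$ is parametrized by $\nu\in(-1,1)$ as follows:
\begin{equation}\label{ellipse}
x_1=c+\tfrac t2\nu,\qquad z=b\sqrt{1-\nu^2},\qquad A=\tfrac t2+d\nu,\qquad B=\tfrac t2-d\nu .
\end{equation}
We write $k=A/B$. If $d\ne0$, then $\partial_\nu k\ne0$. If $d=0$, then $k=1$.

The \emph{angle} of a nonhorizontal covector $\xi\D x_1+\zeta\D z$, $\zeta\ne0$, is $\arctan(\xi/\zeta)$. Horizontal covectors are never seen. A covector at $X$ is seen at time $s$ exactly when its angle equals
\[
\theta(s,X)=\tfrac12\Big(\arctan\frac{x_1-p}{z}+\arctan\frac{x_1-q}{z}\Big).
\]

\begin{lemma}\label{lem:geom}
Two distinct points of \eqref{ellipse}, with ratios $k$ and $\tilde k$, carry mirror covectors if and only if
\begin{equation}\label{mirror}
p'+k\tilde k\,q'=0 .
\end{equation}
A sighting is a fold sighting if and only if \eqref{mirror} holds with $\tilde k=k$, and $\pi_L$ then has a Whitney fold. A nonempty fiber of $\pi_L$ consists of one regular point, two regular points, or one fold point. If $p=\alpha s$ and $q=s$ with $-1\ne\alpha<0$, then $\Cc$ is a two-sided fold.
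\end{lemma}

\begin{proof}
In the coordinates $(s,t,\omega,\nu)$ on $\Cc$, the projection $\pi_L$ is $\nu\mapsto\omega\partial_sR$, with $(s,t,\omega)$ as parameters. From $\partial_sR=-p'(x_1-p)/A-q'(x_1-q)/B$ and \eqref{ellipse} we get
\[
\partial_sR(\nu)-\partial_sR(\tilde\nu)=-\frac{b^2(\nu-\tilde\nu)}{A\tilde A}\,(p'+k\tilde kq'),\qquad
\partial_\nu\partial_sR=-\frac{b^2}{A^2}(p'+k^2q').
\]
By \eqref{mid}, equation \eqref{mirror} forces $q'\ne0$ and $d\ne0$. Hence it determines $\tilde\nu$ from $\nu$, and a zero of $p'+k^2q'$ in $\nu$ is simple. This proves the claims about $\pi_L$.

In polar coordinates on the fibers, $\pi_R$ reduces to $s\mapsto\theta(s,X)$. For constant speeds,
\[
2\partial_s\theta=-\frac{z(A^2+\alpha B^2)}{A^2B^2},\qquad \partial_s(A^2+\alpha B^2)=-4\alpha(x_1-c).
\]
At a fold sighting $k^2=-\alpha\ne1$, so $x_1\ne c$. Thus the critical points of $\theta(\cdot,X)$ are nondegenerate, and $\pi_R$ has only folds.
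\end{proof}

The next lemma eliminates mirrors one at a time.

\begin{lemma}\label{lem:chain}
Let $K\subset Z_h$ be closed. Let $\rho_0,\dots,\rho_n$ have regular sightings $\lambda_0,\dots,\lambda_n$ in $O$. Suppose that $\rho_{j+1}$ is the mirror of $\rho_j$ at $\lambda_j$ for $j<n$, and that $\rho_n$ has no mirror over $K$ at $\lambda_n$. If $Q\in\Psi^m(Z)$ is microsupported close enough to $\rho_0$, then $Q\equiv\Lc\Tc$ on $\Ec'(K)$ for some finite sum $\Lc:\mathcal D'(O)\to\Ec'(Z)$ of graph FIOs of order $m-3/2$.
\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty(Z)$ equal to $1$ near $K$ and near the base point of $\rho_0$, and equal to $0$ for small $z$. If $n=0$ and $\rho_0$ has a mirror at $\lambda_0$, we also take $\psi=0$ near the base point of the mirror. Let $\Psi\in\Psi^0(O)$ be elliptic at $\lambda_0$ and microsupported close to it. Since $\pi_L$ is proper over $\supp\psi$, Lemma \ref{lem:geom} gives
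\[
\Psi\Tc\psi\equiv F_0+F_1 .
\]
Here $F_j$ is a graph FIO of order $3/2$ microsupported near $(\lambda_0,\rho_j)$, $F_0$ is elliptic at $(\lambda_0,\rho_0)$, and $F_1=0$ if $n=0$. Let $F_0^{-1}$ be a microlocal inverse.

If $n=0$, take $\Lc=QF_0^{-1}\Psi$. If $n>0$, induction gives $\Lc'$ of order $-3/2$ with $\Lc'\Tc\equiv Q'$ on $\Ec'(K)$, where $Q'$ is microlocally the identity near $\rho_1$. Shrinking the microsupport of $\Psi$, we have $F_1\equiv F_1Q'$. Then $\Lc=QF_0^{-1}(\Psi-F_1\Lc')$ works.
\end{proof}

For the negative results, observe that every $W\in\Ec'(\{z>h\})$ has the form $\kappa_*V$ with $V\in\Ec'(\R^2)$. So does every continuous $W$ with compact support in $Z_h$: take $V=|x_2|(W\circ\kappa)/(2z)$.

\begin{lemma}\label{lem:unseen}
Let $\rho=(X_0,\Xi)$ lie over $Z_h$.
\begin{enumerate}
\item There is a continuous $W_\rho$, supported in $Z_h\cap\{|X-X_0|\le1\}$, whose wavefront set is the ray through $\rho$.
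\item If $\rho$ is a limit of covectors at $X_0$ that have no sighting in $O$, then $\rho$ is not recoverable from $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adapt \cite[Theorem 8.1.4]{Hor}. Let $0\ne\psi\in C_c^\infty$ be supported in the disc of radius $1/4$ about $(0,1)$, and put
\[
W_\rho(X)=\sum_{j\ge1}j^{-2}\psi\big(2^j(X-X_0)\big)e^{i8^jX\cdot\Xi}.
\]
The terms have disjoint supports that shrink to $X_0$. The gradient is unbounded, so the singular support is $\{X_0\}$. Outside a conic neighborhood of $\Xi$ we have $2^{-j}|\eta-8^j\Xi|\gtrsim(|\eta|+8^j)^{2/3}$, so $\widehat W_\rho(\eta)$ decays rapidly there. This proves part 1.

If $\rho$ has no sighting in $O$, then $W_\rho$ proves part 2. Otherwise take $\rho_n\to\rho$ at $X_0$, on distinct rays and with no sighting in $O$. Choose $Q_j$ elliptic at $\rho_j$ with no other $\rho_n$ in $WF(Q_j)$. If $\epsilon_n>0$ decreases fast enough, then $W=\sum\epsilon_nW_{\rho_n}$ converges uniformly, $\sum\epsilon_n\Tc W_{\rho_n}$ converges in $C^\infty(O)$, and $\sum_{n\ne j}\epsilon_nQ_jW_{\rho_n}$ converges in $C^\infty$ for every $j$. Thus $\Tc W\in C^\infty(O)$, while $WF(W)$ contains every $\rho_j$ and hence $\rho$.
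\end{proof}

\begin{lemma}\label{lem:pull}
If $P\in\Psi^3(Z)$ and $WF(P)$ contains no horizontal or nadir covector, then $\kappa^*P\kappa_*\in I^{3,0}(\Delta,C_1)$.
\end{lemma}

\begin{proof}
We may assume that $P$ is microsupported near a single $\rho$ over $Z_h$. Choose an ellipse conormal to $\rho$ with distinct foci on the axis $z=0$, and translate in $x_1$ so that its left focus is $0$. Its minor semiaxis exceeds $h$, because $\rho$ is not a nadir covector. For the motion $p=0$, $q=s$, every sighting is regular by Lemma \ref{lem:geom}. Let $\Tc_1$ be an operator of the form \eqref{T} for this motion, elliptic at this sighting of $\rho$ and microsupported near it. Then $\Tc_2=(\Tc_1^*)^{-1}P$ has the same form and order, modulo smoothing, and $\kappa^*P\kappa_*\equiv(\Tc_1\kappa_*)^*(\Tc_2\kappa_*)$. Apply Theorem \ref{thm:zero}.
\end{proof}

\section{Analysis of the imaging operators for constant speeds}\label{sec:const}

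If $-1<\alpha<0$, we reflect $x_1$, replace $s$ by $|\alpha|s$ and exchange the antennas. This replaces $\alpha$ by $1/\alpha$ and $A/B$ by $B/A$. So we may assume that
\[
\alpha=-\beta^2,\qquad\beta>1 .
\]
Let $\rho$ be a nonhorizontal covector at $X$, and let $(x_*,0)$ be the point where the line through $X$ in the direction of $\rho$ meets the axis. Put
\[
\varrho=|X-(x_*,0)|,\qquad \mu=\frac{2(x_1-x_*)}{\varrho^2},\qquad J(\rho)=(1+\beta^2)(1+\mu x_*).
\]

\begin{lemma}\label{lem:dyn}
\begin{enumerate}
\item If $J<2\beta$, then $\rho$ has no sighting. If $J=2\beta$, it has exactly one, which is a fold sighting.
\item Let $J>2\beta$, and let $k_1<\beta<k_2$ be the roots of $k+\beta^2/k=J$. Then $\rho$ has a regular sighting with $k=k_1$, at a time $s_1$. If $\mu=0$ it has no other sighting. If $\mu\ne0$ it has exactly one other, which is regular, has $k=k_2$, and occurs at a time $s_2\ne0$ with
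\begin{equation}\label{ratio}
\frac{s_1}{s_2}=\frac{k_1-1/k_1}{k_2-1/k_2}\in(-1,1).
\end{equation}
\item If $\chi\rho$ is defined, then $J(\chi\rho)=J(\rho)$, and $\lambda(\rho)$ is the second sighting of $\chi\rho$. Every second sighting arises in this way. The $z$ coordinates satisfy $z(\chi\rho)\le\vartheta z(\rho)$, where $\vartheta<1$ depends only on $\beta$ and $J(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $k=A/B$ we have
\[
\partial_XR=\Big(\frac1A+\frac1B\Big)\Big(x_1-\frac{p+kq}{1+k},\ z\Big).
\]
On the other hand, for any number $k>0$ with $x_*=(p+kq)/(1+k)$, expanding the squares gives
\[
A^2-k^2B^2=\varrho^2\big(1-k^2+k\mu(q-p)\big).
\]
Therefore $\rho$ is seen at time $s$ if and only if there is $k>0$ with
\begin{equation}\label{see}
x_*=s\,\frac{k-\beta^2}{k+1},\qquad (1+\beta^2)\mu s=k-\frac1k ,
\end{equation}
and in that case $k=A/B$. Eliminating $s$ gives $k+\beta^2/k=J$.

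Conversely, let $k>0$ be a root of this equation. If $k\le\beta$, the first equation in \eqref{see} determines $s$, and the second follows. If $k>\beta$, the second equation is solvable exactly when $\mu\ne0$. It then determines $s\ne0$, and the first follows. The fold sightings are those with $k=\beta$. Since $k_1k_2=\beta^2>1$, we have $|\log k_1|<\log k_2$, and \eqref{ratio} follows from \eqref{see}. This proves parts 1 and 2.

By \eqref{mirror}, mirrors satisfy $k\tilde k=\beta^2$. So they have the same $J$, and their common sighting is the first for one and the second for the other. Put $\tau_i=|k_i-1|/(k_i+1)$, so that $\tau_1<\tau_2<1$. By \eqref{ellipse}, the point with ratio $k_i$ has $|\nu_i|=t\tau_i/(2|d|)$. Hence an ellipse that contains a point with ratio $k_2$ also contains one with ratio $k_1$. Since $t>2|d|$,
\[
\frac{z(\chi\rho)^2}{z(\rho)^2}=\frac{1-\nu_2^2}{1-\nu_1^2}\le\frac{1-\tau_2^2}{1-\tau_1^2}=:\vartheta^2<1 .\qedhere
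\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

By \eqref{whitney}, $a=a_0\circ\kappa+x_2\,a_1\circ\kappa$, where $a_0,a_1$ are symbols of order $2$ supported in $z>h/2$, and $a_1=0$ if $a$ is even. Let $\Tc_0,\Tc_1$ be the corresponding operators \eqref{T}. Then
\[
\Gc V=\Tc_0\kappa_*V+\Tc_1\kappa_*(x_2V).
\]
Let $N_{ij}$ be the kernel of $\Tc_i^*\Tc_j$. An ellipse with $b>h$ is not conormal to a nadir covector. So the pullback of $N_{ij}$ by $\kappa\times\kappa$ is defined, and the stated formula holds.

By Lemma \ref{lem:dyn}, $\widetilde C$ is the disjoint union of the graphs of $\chi$ and $\chi^{-1}$ and the diagonal over $\{J=2\beta\}$. By \eqref{see}, a pair in $\widetilde C$ determines its common sighting continuously. Hence near the diagonal $\widetilde C$ is the relation $C'$ of Theorem \ref{thm:FN}, which applies by Lemma \ref{lem:geom}.

Now insert a fine microlocal partition of unity $\sum\Psi_l^*\Psi_l$ between $\Tc_i^*$ and $\Tc_j$. Near a fiber of $\pi_L$ made of regular points, $(\Psi_l\Tc_i)^*\Psi_l\Tc_j$ is a sum of graph FIOs in $I^3(\Delta_Z)+I^3(\widetilde C)$. Near a fiber made of one fold point, it lies in $I^{3,0}(\Delta_Z,\widetilde C)$ by Theorem \ref{thm:FN}. \qed

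\begin{remark}\label{rem:old}
The mute $g$ removes the points of $\Delta_Z\cap\widetilde C$ over $z=h$. With it, $N_{ij}$ splits near $Z_h\times Z_h$ into three kinds of terms. Pseudodifferential terms contribute $I^{3,0}(\Delta,C_1)$ by Lemma \ref{lem:pull}. Graph FIOs associated with $\chi^{\pm1}$ contribute $I^3(C_2)$, because mirrors have different values of $z$, so that $\kappa$ is a local diffeomorphism above at least one of them. Paired Lagrangian terms supported over $z>h$ contribute $I^{3,0}(\Delta,C_2)$ where $x_2y_2>0$, and $I^{3,0}(C_1,C_2)$ where $x_2y_2<0$. This is \eqref{old}.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:criterion} and \ref{thm:filter}}

\emph{Sufficiency and the filter.} Suppose that (P) holds. By Lemma \ref{lem:dyn}, there is a largest $n$ for which $\chi^n\rho$ is defined and lies over $Z_h$. Lemma \ref{lem:chain} applies with $K=Z_h$, $\rho_j=\chi^j\rho$ and $\lambda_j=\lambda(\rho_j)$. In particular $\rho$ is recoverable.

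Suppose that (F) holds. Then $z(\chi^{-j}\rho)\ge\vartheta^{-j}h\to\infty$. Since $t\ge2z$ on $\Cc$, the set $O$ is unbounded. For any compact $K$, Lemma \ref{lem:chain} applies with $\rho_j=\chi^{-j}\rho$, $\lambda_j=\lambda(\rho_{j+1})$ and $n$ large. Again $\rho$ is recoverable.

Cover $\Gamma$ by finitely many of the neighborhoods given by Lemma \ref{lem:chain}. Splitting $Q$ accordingly, we obtain $\Lc\Gc\equiv Q\kappa_*$. Lemma \ref{lem:pull} with $P=Q^*Q$ gives \eqref{new}.

\medskip
\emph{Necessity.} If $\rho$ has no sighting, it is not recoverable by Lemma \ref{lem:unseen}. If it has a fold sighting, then $\theta(\cdot,X)$ takes the angle of $\rho$ only once, at a nondegenerate critical point. This angle is therefore a global extremum of $\theta(\cdot,X)$, and Lemma \ref{lem:unseen} applies again.

Now let $\rho$ have a regular sighting, and suppose that both (P) and (F) fail. Write $\rho_j=\chi^j\rho$. There are integers $l\le0\le n$ such that:
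\begin{itemize}
\item $\rho_n$ lies over $Z_h$, and its first sighting is not in $O$;
\item $\rho_l$ has no second sighting in $O$;
\item $\lambda_j=\lambda(\rho_j)$ lies in $O$ for $l\le j<n$.
\end{itemize}
By Lemma \ref{lem:dyn}, these $\lambda_j$ are all the sightings in $O$ of $\rho_l,\dots,\rho_n$, and $\lambda_j$ is related by $\Cc$ only to $\rho_j$ and $\rho_{j+1}$. The base points of the $\rho_j$ are distinct, and $z(\rho_j)>h$ for $j<n$.

Put $W_n=W_{\rho_n}$. We construct $W_j$ for $j=n-1,\dots,l$ in turn. Near $(\lambda_j,\rho_j)$ and $(\lambda_j,\rho_{j+1})$, the operator $\Tc$ agrees with elliptic graph FIOs $F_0$ and $F_1$, respectively. Let $W_j$ be $-F_0^{-1}F_1W_{j+1}$, cut off to a small neighborhood of the base point of $\rho_j$ in $\{z>h\}$. Then $WF(W_j)$ is the ray through $\rho_j$, and $\lambda_j\notin WF(\Tc W_j+\Tc W_{j+1})$. The sum $W=\sum_{j=l}^nW_j$ has the form $\kappa_*V$ with $V\in\Ec'(\R^2)$. It is singular at $\rho$, and $\Tc W\in C^\infty(O)$. \qed

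\subsection{Proof of Corollary \ref{cor}}

By \eqref{ratio}, the values of $|s|$ at the sightings $\lambda(\chi^j\rho)$ decrease with $j$. So for $O=\{|s|<s_0\}$, condition (P) holds as soon as $\rho$ has a regular sighting in $O$. Conversely, each of (P) and (F) provides such a sighting.

In part 2, the condition $1<k<\beta^2$ is invariant under $k\mapsto\beta^2/k$, so we may assume that $\rho'=\chi\rho$. If $k_1>1$, the ratio \eqref{ratio} is positive. All the $\lambda(\chi^j\rho)$ with $j\ge0$ then occur at positive times, and (P) holds for both covectors. If $k_1\le1$, then $\lambda(\rho')$ occurs at a time $\le0$, so (P) fails for both. Moreover, the second sighting of $\rho$ occurs at a negative time if $k_1<1$, and it does not exist if $k_1=1$, since then $\mu=0$. So (F) fails for both.

Finally, any pair $k_1<\beta<k_2$ with $k_1k_2=\beta^2$ occurs on an ellipse with $t/(2d)$ close to $1$. A large dilation moves both points into $Z_h$. \qed

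\section{Analysis of the forward operator for variable speeds}\label{sec:var}

We now prove Theorem \ref{thm:variable}. A covector may have any number of sightings, and a chain of mirrors may run into a fold, so the method of Section \ref{sec:const} does not suffice. Instead we continue the data to antenna positions that were never occupied.

\subsection{Reductions}

For fixed $X$, the angles $\theta(s,X)$ with $s\in I$ fill an interval. By continuity and the intermediate value theorem, a covector at $X$ belongs to $\mathcal V$ exactly when its angle is interior to this interval. Lemma \ref{lem:unseen} shows that no other covector is recoverable. It remains to prove \eqref{stab}, which implies the rest of part 1.

By \eqref{mid} we may use the midpoint $c$ as the time parameter. Then
\[
p=c-H(c),\qquad q=c+H(c),\qquad |H|\le d_*,\qquad |H|=d_*\text{ on }\partial I,
\]
and the condition \eqref{mirror} for a fold or a mirror pair becomes
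\begin{equation}\label{slope}
H'(c)\,(1-k\tilde k)=1+k\tilde k .
\end{equation}

Fix $K$. Let $\Nc_r=\|\varphi\Tc W\|_r+\|W\|_{-M}$, where $\varphi\in C_c^\infty(O)$ may be enlarged finitely many times, independently of $r$, $M$ and $W$. Call $\rho\in T^*Z\setminus0$ \emph{stable} if \eqref{stab} holds for some $Q$ elliptic at $\rho$. The stable covectors form an open conic set, which contains all covectors not over $K$. By a microlocal partition of unity, \eqref{stab} holds whenever $WF(Q)$ consists of stable covectors. We record two facts.
\begin{itemize}
\item[(S1)] A covector with a regular sighting in $O$, and no mirror over $K$ at that sighting, is stable. This is Lemma \ref{lem:chain} with $n=0$.
\item[(S2)] Let $F$ be an FIO of order $3/2+j$ with compactly supported kernel. Suppose that over $K$ its wavefront relation lies in a local canonical graph and involves only stable covectors. Then $\|FW\|_{r-j}\le C\Nc_r$, by the Sobolev continuity of graph FIOs.
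\end{itemize}

Let $\rho\in\mathcal V$ have base point $X$ and angle $\theta_0$. We must show that $\rho$ is stable. The function $\theta(\cdot,X)-\theta_0$ takes both signs on $I$. So it vanishes on a compact interval $I_1\subset I$, possibly a point, every neighborhood of which contains both signs. If $|H|=d_*$ at a point of $I_1$, then $H'=0$ there, and $\rho$ is stable by \eqref{slope} and (S1). Otherwise we replace $I$ by the component of $\{|H|<d_*\}$ that contains $I_1$. Thus we may assume that $|H|<d_*$ on $I$.

Say that a covector is \emph{seen from} $(c,d)$ if it is conormal to an ellipse with foci $(c\pm d,0)$. The region
\[
D=\{(c,d):c\in I,\ |H(c)|<d<d_*\}
\]
is connected, and its closure contains the graph of $|H|$. By the intermediate value theorem, $\rho$ is seen from a point of $D$. So Theorem \ref{thm:variable} follows from the next proposition, whose proof occupies the rest of this section.

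\begin{proposition}\label{prop}
Every covector seen from a point of $D$ is stable.
\end{proposition}

\subsection{Continuation of the data in the offset}

We use $\ell=\log b$ in place of $t$. Let $\Phi(c,d,X)$ be the logarithm of the minor semiaxis of the ellipse through $X$ with foci $(c\pm d,0)$. This function is smooth and even in $d$. The kernel of $\Tc$ is conormal to $\ell=\Phi(c,H(c),X)$. By \cite[\S18.2]{Hor}, there is an elliptic symbol $\tilde a(c,X,\omega)$ of order $2$ such that, modulo a smoothing operator, $\Tc W$ is the restriction to $d=|H(c)|$ of
\begin{equation}\label{u}
u(c,d,\ell)=\psi(\ell)\int e^{i\omega(\ell-\Phi(c,d,X))}\tilde a(c,X,\omega)W(X)\D X\D\omega .
\end{equation}
Here $\psi\in C_c^\infty(\R)$ equals $1$ near the values of $\Phi$ on $\bar I\times[-2d_*,2d_*]\times K$. This cutoff changes $u$ only by a smoothing operator applied to $W$.

\emph{We may assume that $H>0$.} To see this, let $I_0$ be the zero set of $H$, a compact subset of $I$. Since $k=1$ when $d=0$, the covectors seen from $I_0\times\{0\}$ are stable by \eqref{slope} and (S1). By compactness, so are all covectors seen from a neighborhood $\Omega\subset\{|d|<d_*\}$ of $I_0\times\{0\}$. We shrink $\Omega$ until $k$ is so close to $1$ on $\Omega\times K$ that \eqref{slope} cannot hold there with a slope of modulus at most $1+\max|H'|$. Put
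\[
G=(H^2+\epsilon^2\varphi_0^2)^{1/2},
\]
where $\varphi_0\in C_c^\infty(I)$ equals $1$ on $I_0$. If $\supp\varphi_0$ is close to $I_0$ and $\epsilon$ is then small, $G$ is smooth and positive, $|G'|\le1+\max|H'|$, and
\[
\{(c,d):c\in\supp\varphi_0,\ |H(c)|\le d\le G(c)\}\subset\Omega .
\]
The local $H^r$ norms of $u(c,G(c),\ell)$ are bounded by $C\Nc_r$. Near $\supp\varphi_0$ this follows from (S2), and elsewhere $G=|H|$. So a covector that is stable for the motion $G$ is stable for $H$. Since $D\subset\Omega\cup\{d>G(c)\}$, it suffices to prove the proposition for $G$, which we rename $H$.

Differentiating $(x_1-c)^2/(b^2+d^2)+z^2/b^2=1$ and using \eqref{ellipse}, we find
\begin{equation}\label{eik}
\Phi_c=-\frac{t\nu}{2AB},\qquad \Phi_d=-\frac{d\nu^2}{AB},\qquad AB=\frac{t^2}4-d^2\nu^2 .
\end{equation}
Hence $\Phi_c^2-\Phi_d^2+\Phi_d/d=0$. This is the eikonal equation of
\[
\Box=\partial_d^2-\partial_c^2+\frac1d(\partial_\ell+2)\partial_d ,
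\]
which is the operator of \cite{Fomel} in our variables, up to a lower order term. Consequently $\Box u$ has the form \eqref{u} with an amplitude of order $3$ rather than $4$, modulo smoothing. The next lemma expresses it through first derivatives of $u$, using operators that act along the curves $d=H(c)+n$. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:div}
Let $\varphi_1\in C_c^\infty(I)$. On each curve $d=H(c)+n$, $0\le n\le d_*$, we have
\[
\varphi_1\Box u=P_1u_\ell+P_2u_d+R_0W ,\qquad W\in\Ec'(K),
\]
where $P_1,P_2$ are pseudodifferential operators of order zero in $(c,\ell)$ and $R_0$ is smoothing. All three depend smoothly on $n$ and have kernels supported in fixed compact sets. The kernels of $P_1,P_2$ may be taken to be supported arbitrarily close to the diagonal.
\end{lemma}

Let $\Lambda=(1-\partial_\ell^2)^{1/2}$. On each of these curves, and on each line $d=\text{const}$, the frequency dual to $c$ is $O(|\omega|)$ on the canonical relation over $K$. So if $f$ is a derivative of $u$, restricted to such a curve and cut off in $c$, a conic Fourier cutoff gives
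\begin{equation}\label{norms}
\|f\|_r+\|W\|_{-M}\asymp\|\Lambda^rf\|_{L^2}+\|W\|_{-M}.
\end{equation}

\subsection{The energy estimate}

Fix $d_1<d_*$. The set $\{H\le d_1\}$ is compact in $I$. Since $k$ and $1/k$ are bounded over $K$, equation \eqref{slope} gives $\epsilon_0>0$ such that folds and mirror pairs over $K$ occur only where $H'^2>1+2\epsilon_0$. Put
\[
S=\{c:H(c)\le d_1,\ H'(c)^2\le1+\epsilon_0\}.
\]
In this subsection $|\cdot|$ and $\langle\cdot,\cdot\rangle$, applied to functions of $\ell$, refer to $L^2(\R_\ell)$. For a function $v(c,d,\ell)$ let $v^\flat(c)=v(c,H(c),\cdot)$, and set
\begin{gather*}
|\nabla v|^2=|\Lambda v|^2+|v_c|^2+|v_d|^2,\\
\mathcal B(v)=\int_{H\le d_1}\big(|\Lambda v^\flat|^2+|\partial_c v^\flat|^2\big)\D c+\int_S|(v_d)^\flat|^2\D c .
\end{gather*}
The function $u^\flat$ is the measured signal, modulo smoothing. Near $S$, the function $(u_d)^\flat$ is controlled by (S1) and (S2). With \eqref{norms}, we obtain
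\begin{equation}\label{bdry}
\mathcal B(\Lambda^{r-1}u)\le C\Nc_r^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\delta\le d_1$ and $\gamma\ge1$. Put $\phi(d)=e^{-\gamma/(\delta-d)}$ for $d<\delta$, and $\phi(d)=0$ otherwise. If $v$ is $C^2$ in $(c,d)$ with values in $H^2(\R_\ell)$, then
\[
\gamma\iint_D\phi^2|\nabla v|^2\le C\mathcal B(v)+C\iint_D\phi^2|\Box v|\,|\nabla v| ,
\]
with $C$ independent of $\gamma$ and $v$.
\end{lemma}

\begin{proof}
Let $w=(\partial_\ell+1)v+dv_d$, so that $w_d=d(v_{cc}+\Box v)$. Define
\begin{align*}
e_1&=\tfrac12\big(|v_d|^2+|v_c|^2\big),& f_1&=\Re\langle v_c,v_d\rangle,\\
e_2&=\tfrac12\big(|w|^2+d^2|v_c|^2\big),& f_2&=d\Re\langle v_c,w\rangle .
\end{align*}
Since $\partial_\ell$ is skew-adjoint, differentiation gives
\[
\partial_de_1-\partial_cf_1=\Re\langle\Box v,v_d\rangle-\frac2d|v_d|^2,\qquad
\partial_de_2-\partial_cf_2=d\Re\langle\Box v,w\rangle .
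\]
On the curve $d=H(c)$ we have $\partial_cv^\flat=v_c+H'v_d$. Therefore, on that curve,
\begin{align*}
e_1+H'f_1&=\tfrac12|\partial_cv^\flat|^2+\tfrac12(1-H'^2)|v_d|^2,\\
e_2+H'f_2&\le C\big(|\Lambda v^\flat|^2+|\partial_cv^\flat|^2+|v_d|^2\big).
\end{align*}
Put $e=e_1+\eta e_2$ and $f=f_1+\eta f_2$. On $\{H\le d_1\}\setminus S$ we have $1-H'^2<-\epsilon_0$. So for a small fixed $\eta>0$, the term $|v_d|^2$ has a negative coefficient there, and
\[
\int_I\phi^2(e+H'f)\big|_{d=H(c)}\D c\le C\mathcal B(v).
\]
Also $e\asymp|\nabla v|^2$, because $|(\partial_\ell+1)v|=|\Lambda v|$. The divergence theorem gives
\[
-\iint_D(\phi^2)'e=\int_I\phi^2(e+H'f)\big|_{d=H(c)}\D c+\iint_D\phi^2(\partial_de-\partial_cf).
\]
Since $-(\phi^2)'\ge2\gamma\phi^2/d_*^2$ on $D$, the lemma follows.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop}}

For $\delta<d_1$, define
\[
U_r(\delta)^2=\iint_{D\cap\{d<\delta\}}|\nabla\Lambda^{r-1}u|^2 .
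\]
We claim that
\begin{equation}\label{step}
U_r(\delta'')\le C\big(\Nc_r+U_{r-1}(\delta')\big),\qquad\delta''<\delta'<d_1 .
\end{equation}

By \eqref{u}, each derivative of $u$ in $(c,d)$ is locally bounded, by $C\|W\|_{-M}$, in some Sobolev space of negative order in $\ell$. So for $M_1$ large and $0<\epsilon\le1$, Lemma \ref{lem:energy} applies to
\[
v=\Lambda_\epsilon u,\qquad\Lambda_\epsilon=\Lambda^{r-1}(1+\epsilon\Lambda)^{-M_1}.
\]
The symbol $m_\epsilon$ of $\Lambda_\epsilon$ satisfies $m_\epsilon(\omega)\le C(1+|\omega-\omega'|)^{|r-1|+M_1}m_\epsilon(\omega')$, uniformly in $\epsilon$. If $P$ is a pseudodifferential operator of order $j\le0$ in $(c,\ell)$, then its kernel on the Fourier side is $O\big((1+|\xi-\xi'|)^{-N}(1+|\xi'|)^j\big)$ for every $N$. Schur's test gives
\begin{equation}\label{schur}
\|\Lambda_\epsilon Pf\|_{L^2}\le C\|\Lambda^j\Lambda_\epsilon f\|_{L^2},\quad\text{uniformly in }\epsilon .
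\end{equation}

Choose $\delta\in(\delta'',\delta')$, and let $\phi$ be as in Lemma \ref{lem:energy}. Apply Lemma \ref{lem:div} with $\varphi_1=1$ on $\{H\le d_1\}$. We take the kernels of $P_1,P_2$ so close to the diagonal that they do not connect $\{d\le\delta\}$ with $\{d\ge\delta'\}$. These operators do not depend on $\gamma$. Since $\Lambda_\epsilon$ commutes with $\Box$ and $\phi$, on each curve $d=H(c)+n$ we have
\[
\phi\Box v=\Lambda_\epsilon\big(P_1\phi u_\ell+P_2\phi u_d\big)+\Lambda_\epsilon\big([\phi,P_1]u_\ell+[\phi,P_2]u_d\big)+\phi\Lambda_\epsilon R_0W .
\]
The commutators have order $-1$ and involve $u$ only in $\{d<\delta'\}$. Put $E=\iint_D\phi^2|\nabla v|^2$, which is finite. Applying \eqref{schur} and integrating in $n$, we get
\[
\Big(\iint_D\phi^2|\Box v|^2\Big)^{1/2}\le CE^{1/2}+C_\gamma\big(U_{r-1}(\delta')+\|W\|_{-M}\big),
\]
where $C$ is independent of $\gamma$ and both constants are independent of $\epsilon$. Lemma \ref{lem:energy} and \eqref{bdry} now yield
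\[
\gamma E\le CE+C_\gamma\big(\Nc_r^2+U_{r-1}(\delta')^2\big).
\]
Fix $\gamma>2C$, absorb the term $CE$, and let $\epsilon\to0$. Since $\phi$ is bounded below on $\{d\le\delta''\}$, monotone convergence gives \eqref{step}.

If $r'$ is sufficiently negative, then $U_{r'}(\delta)\le C\|W\|_{-M}$. Finitely many applications of \eqref{step} therefore give
\begin{equation}\label{interior}
U_r(\delta)\le C\Nc_r\qquad\text{for all }r\in\R,\ \delta<d_1 .
\end{equation}

Finally, let $\rho$ over $K$ be seen from $(c_0,d_0)\in D$, and choose $d_0<\delta<d_1<d_*$. For fixed $d$, the map $W\mapsto u(\cdot,d,\cdot)$ is, modulo smoothing, an elliptic operator of the form \eqref{T} for a motion with constant offset. By \eqref{slope} it has no folds and no mirrors. The case $n=0$ of Lemma \ref{lem:chain}, together with \eqref{norms}, gives $Q\in\Psi^{3/2}$ elliptic at $\rho$ with
\[
\|QW\|_r\le C\big(\|\varphi_2\Lambda^ru(\cdot,d,\cdot)\|_{L^2}+\|W\|_{-M}\big),
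\]
uniformly for $d$ near $d_0$. Here $\varphi_2$ is a cutoff in $c$ supported as close to $c_0$ as we wish. Squaring, integrating in $d$ and using \eqref{interior}, we obtain $\|QW\|_r\le C\Nc_r$. This proves Proposition \ref{prop} and Theorem \ref{thm:variable}. \qed

\appendix
\section{Proof of Lemma \ref{lem:div}}\label{app}

Put $\Phi^n(c,X)=\Phi(c,H(c)+n,X)$ and
\[
\Sigma(n,c,X)=(n,\ c,\ \Phi^n,\ -\partial_c\Phi^n).
\]
For fixed $n$, this is the projection $\pi_L$ for the motion $H+n$, written in the coordinates $(c,\ell)$ and normalized by $\omega=1$. So Lemma \ref{lem:geom} describes its fibers.

On the curve $d=H(c)+n$, the functions $u_\ell$, $u_d$ and $\Box u$ have the form \eqref{u} with amplitudes of order $3$, modulo smoothing. The leading amplitudes of the first two are $i\omega\tilde a$ and $-i\omega\Phi_d\tilde a$. Let $\sigma$ be dual to $c$, and consider a pseudodifferential operator whose symbol for large $|\omega|$ is $\pi(n,c,\ell,\sigma/\omega;\omega)$, with compact support in $(c,\ell,\sigma/\omega)$. By stationary phase, it multiplies the amplitude by $\pi(\Sigma;\omega)$, modulo an amplitude of one order lower.

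It therefore suffices to solve
\begin{equation}\label{divide}
f=\pi_1\circ\Sigma-\Phi_d\cdot(\pi_2\circ\Sigma)
\end{equation}
on a fixed neighborhood of $[0,d_*]\times\supp\varphi_1\times K$, with compactly supported smooth $\pi_1,\pi_2$ that depend linearly and continuously on the smooth function $f(n,c,X)$. Indeed, such a solution preserves symbol estimates in the parameter $\omega$. We apply it first to the amplitude of $\Box u$ divided by $i\omega\tilde a$, and then to the successive errors divided by $i\omega\tilde a$, whose orders drop by one at each step. Asymptotic summation and multiplication by $\varphi_1$ give $P_1$ and $P_2$. Cutting off their kernels near the diagonal changes only $R_0$.

The map $\Sigma$ is proper on compact sets. By a partition of unity in its target, it is enough to solve \eqref{divide} near a single fiber. Since $d>0$, formula \eqref{eik} shows that on a fixed ellipse $\Phi_d$ is a function of $\nu^2$ with nonzero derivative. There are three cases.
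\begin{enumerate}
\item \emph{One regular point.} Take $\pi_1=f\circ\Sigma^{-1}$ and $\pi_2=0$.
\item \emph{Two regular points $\nu\ne\tilde\nu$.} If $\tilde\nu=-\nu$, then $k\tilde k=1$, which contradicts \eqref{slope}. So $\Phi_d$ takes different values at the two points, and \eqref{divide} is an invertible $2\times2$ linear system with smooth coefficients.
\item \emph{One fold point.} Here $k\ne1$ by \eqref{slope}, so $\nu\ne0$ and $\partial_\nu\Phi_d\ne0$. By the Morse lemma with parameters $(n,c,\ell)$, there is a coordinate $v$ on the ellipse in which the last component of $\Sigma$ is $\sigma_0(n,c,\ell)\pm v^2$. Use \eqref{whitney} to write $f=f_0(v^2)+vf_1(v^2)$ and $-\Phi_d=g_0(v^2)+vg_1(v^2)$. Then $g_1(0)\ne0$, and we take $\pi_2=f_1/g_1$ and $\pi_1=f_0-g_0\pi_2$.
\end{enumerate}
This completes the proof. \qed

\end{document}
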